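# A covering-free proof of the Brezis–Van Schaftingen–Yung formula on metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Lin, Yang, Yuan and Zhang extended the Brezis–Van Schaftingen–Yung formula to doubling metric measure spaces. Their upper bound applies Vitali's covering lemma in infinitely many metrics on $X\times X$. We give a short proof of their theorem, for all $p,q\ge1$, that uses no covering lemma, maximal inequality or dyadic cubes. The level set is controlled pointwise by one explicit function on $X$, whose integral is a geometric series. The lower bound follows from an estimate at a single point and Fatou's lemma.

## 1. The theorem

Let $(X,\rho)$ be a metric space with a Borel measure $\mu$. Write $B(x,r)$ for the open ball, and put
$$v(x,r)=\mu(B(x,r)),\qquad V(x,y)=v(x,\rho(x,y)),\qquad \langle u\rangle_B=\frac1{\mu(B)}\int_Bu\,d\mu .$$
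Assume that, for all $x\in X$ and $r>0$,
$$0<v(x,2r)\le L\,v(x,r)<\infty,\qquad \mu(\{x\})=0 .$$
Then $X$ is separable, $\mu$ is $\sigma$-finite, and $v$ is lower semicontinuous. So Tonelli's theorem applies to all the sets and kernels below.

For a Lipschitz function $f:X\to\mathbb C$, let
$$\omega(x,r)=\sup_{y\in B(x,r)}|f(y)-f(x)|.$$
Let $\operatorname{lip}f(x)$ and $\operatorname{Lip}f(x)$ be the lower and upper limits of $\omega(x,r)/r$ as $r\to0$. The class $\mathcal C_c^*(X)$ consists of the Lipschitz functions for which $\omega(\cdot,r)/r$ converges uniformly to a continuous, compactly supported function $\operatorname{Lip}f=\operatorname{lip}f$.

Following [2], $f$ satisfies a *$(q,p)$-Poincaré inequality with constants* $C_1,C_2,\tau\ge1$ if for each ball $B=B(x,r)$ there is a linear functional $\ell_B$ on the bounded continuous functions such that $\ell_B(1)=1$, $|\ell_B(\varphi)|\le C_1\langle|\varphi|^q\rangle_B^{1/q}$, and
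$$\langle|f-\ell_B(f)|^q\rangle_B^{1/q}\le C_2\,r\,\langle(\operatorname{lip}f)^p\rangle_{B(x,\tau r)}^{1/p}.\tag{1}$$
Finally, let
$$D_\lambda=\{(x,y)\in X\times X:\ |f(x)-f(y)|>\lambda\,\rho(x,y)\,V(x,y)^{1/p}\}.$$

The following is the main theorem of [2], with explicit constants.

**Theorem.** *Let $p,q\in[1,\infty)$, and let $f\in\mathcal C_c^*(X)$ satisfy a $(q,p)$-Poincaré inequality with constants $C_1,C_2,\tau$. Put $k=\lceil\log_2(8\tau)\rceil$ and $A=L^k(128L^2C_2)^p$. Then*
$$\frac1{8^pL^5}\int_X(\operatorname{Lip}f)^p\,d\mu\ \le\ \sup_{\lambda>0}\lambda^p(\mu\otimes\mu)(D_\lambda)\ \le\ 8L^5A\int_X(\operatorname{Lip}f)^p\,d\mu .$$
*The lower bound also holds with $\liminf_{\lambda\to\infty}$ in place of the supremum.*

### Previous proofs

Brezis, Van Schaftingen and Yung [1] proved the Euclidean case. Their upper bound uses the one-dimensional Vitali lemma and the method of rotations.

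Dai, Lin, Yang, Yuan and Zhang [2] proved the theorem above. They telescope along a chain of balls and split $D_\lambda$ according to the ratio $2^j$ between $\rho(x,y)$ and the radius of a ball on which the gradient is large. For each $j$ they put a new metric on $X\times X$, extract a disjoint family by Vitali's lemma, and prove a weak-type estimate. They then sum over $j$.

The recent Euclidean two-weight proof of Pérez, Seeger, Street and Yung [9] also makes one Vitali selection for each scale ratio. The weighted proof in [3] uses adjacent systems of dyadic cubes.

There is a shortcut when the maximal theorem applies, as in $\mathbb R^n$ for $p>1$ [1]. It extends to complete spaces with a $p$-Poincaré inequality, $p>1$, through the Keith–Zhong theorem [8]. It does not give the theorem above, which includes $p=1$ and assumes (1) for only one function. Telescoping (1) leads to the maximal function of $(\operatorname{lip}f)^p$, and the maximal operator is not bounded on $L^1$.

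More general results are now known. Dai et al. [4] treat optimal parameter ranges using lifted sharp maximal operators. Hytönen, Yang, Yuan and Zhao [7] build on that work to characterize Sobolev and BV spaces. I know [4] only through the account in [7], and so cannot compare its proofs in detail. Han, Xu and Zhu [6] prove related asymptotic bounds without doubling or a Poincaré inequality.

### What is new

The new ingredient is the lemma in Section 2. After truncating distances, it produces a single function $G$ with $\int G\,d\mu\lesssim\lambda^{-p}\int(\operatorname{lip}f)^p\,d\mu$ such that
$$(x,y)\in D_\lambda\quad\Longrightarrow\quad V(x,y)\le G(x)\ \text{ or }\ V(y,x)\le G(y).$$
The upper bound follows by integrating $G$. This removes the splitting of $D_\lambda$ by scale ratio, the auxiliary metrics, the covering lemma and the disjoint families.

For the lower bound we keep the geometric observation of [2, Lemma 2.2], but use it at one point at a time. This removes the exhaustion of $\{\operatorname{Lip}f>0\}$ and the proof that the stopping radii tend to zero uniformly.

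The telescoping in Section 3 is standard (see [5]), and the weight $\sqrt{r/s}$ below is the weight $2^{j/2}$ of [2]. The radius $R$ in Section 2 is in the spirit of the Calderón–Zygmund stopping time and of Shen's critical radius [10]. No result from the cited papers is used in the proof.

## 2. Spreading the mass

A number is *dyadic* if it equals $2^j$ for some $j\in\mathbb Z$. Sums over $s$ run over dyadic numbers. For dyadic $r$,
$$\sum_{s\le r}\sqrt{s/r}=\sum_{j\ge0}2^{-j/2}<4.\tag{2}$$

**Lemma.** *Let $0\le g\in L^1(\mu)$ and $N>0$. There is a Borel function $G:X\to[0,\infty]$ with $\int G\,d\mu\le4L^5\int g\,d\mu$ such that, for all $x\in X$ and all dyadic $s\le r\le N$,*
$$\langle g\rangle_{B(x,s)}>\sqrt{r/s}\;v(x,r)\quad\Longrightarrow\quad v(x,r)\le G(x).\tag{3}$$

*Proof.* Call a triple $(x,s,r)$ *heavy* if $s\le r\le N$ are dyadic and the inequality on the left of (3) holds. Put
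$$R(z)=\max\{s:\ z\in B(c,s)\text{ for some heavy triple }(c,s,t)\},$$
with $R(z)=0$ if there is no such triple. Each set $\{R\ge s\}$ is a union of open balls, so $R$ is Borel.

Let each point $z$ spread its mass over the balls $B(z,4s)$, $s\le R(z)$, with geometric weights:
$$G(x)=L^5\sum_s\int_{\{R\ge s\}}\sqrt{\frac{s}{R(z)}}\;\frac{\mathbf 1_{B(z,4s)}(x)}{v(z,4s)}\;g(z)\,d\mu(z).$$
Integrating in $x$ first and using (2) gives $\int G\,d\mu\le4L^5\int g\,d\mu$.

Now let $(x,s_0,r)$ be heavy. Among all heavy triples $(c,s,t)$ with $\rho(x,c)<3s$, choose one with the largest $t$. The triple $(x,s_0,r)$ is a candidate and $t\le N$ is dyadic, so the maximum exists and $t\ge r$. We claim that
$$\rho(x,z)<4s\quad\text{and}\quad s\le R(z)\le t\qquad\text{for all }z\in B(c,s).\tag{4}$$

Only $R(z)\le t$ needs proof. If it fails, then $z\in B(c',s')$ for a heavy triple $(c',s',t')$ with $t'\ge s'>t\ge s$. Then $s'\ge2s$, so
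$$\rho(x,c')<4s+s'\le3s'.$$
Thus $(c',s',t')$ is a candidate with $t'>t$, a contradiction.

In the definition of $G(x)$, keep only the term with this $s$ and only the points $z\in B(c,s)$. For these points $B(z,4s)\subset B(c,8s)$, so $v(z,4s)\le L^3v(c,s)$. Using (4), the heaviness of $(c,s,t)$, and the inclusion $B(x,r)\subset B(c,4t)$, we get
$$G(x)\ \ge\ L^2\sqrt{s/t}\;\langle g\rangle_{B(c,s)}\ \ge\ L^2v(c,t)\ \ge\ v(x,r).\qquad\blacksquare$$

## 3. The upper bound

Put $h=(\operatorname{lip}f)^p$. By (1) and Hölder's inequality, every ball $B=B(w,r)$ satisfies
$$\big\langle|f-\langle f\rangle_B|\big\rangle_B\le2\big\langle|f-\ell_B(f)|\big\rangle_B\le2C_2\,r\,\langle h\rangle_{B(w,\tau r)}^{1/p}.\tag{5}$$

**Telescoping.** Write $f_s(w)=\langle f\rangle_{B(w,s/\tau)}$. By continuity, $f_s(w)\to f(w)$ as $s\to0$. If $\rho(w,w')\le s/(2\tau)$, then
$$B(w',s/(2\tau))\subset B(w,s/\tau)\subset B(w',2s/\tau).$$
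So doubling and (5) give
$$|f_{s/2}(w')-f_s(w)|\le2L^2C_2\,\frac s\tau\,\langle h\rangle_{B(w,s)}^{1/p}.\tag{6}$$

Let $x\ne y$ and $d=\rho(x,y)$, and let $r$ be the dyadic number with $2\tau d\le r<4\tau d$. Apply (6) to each consecutive pair in the chain
$$\dots,\ f_{r/4}(x),\ f_{r/2}(x),\ f_r(x),\ f_{r/2}(y),\ f_{r/4}(y),\ \dots$$
Summing gives
$$|f(x)-f(y)|\le\frac{4L^2C_2}{\tau}\sum_{s\le r}s\Big(\langle h\rangle_{B(x,s)}^{1/p}+\langle h\rangle_{B(y,s)}^{1/p}\Big).\tag{7}$$

**The level set.** Fix $\lambda,N>0$, and let $G$ be the function given by the Lemma for $g=A\lambda^{-p}h$. Define
$$E=\bigcup_{t\text{ dyadic}}\{(x,y):\ \rho(x,y)<t,\ \ v(x,t)\le G(x)\}.$$
The section of $E$ at $x$ is a countable union of concentric balls, each of measure at most $G(x)$. The section therefore has measure at most $G(x)$, and
$$(\mu\otimes\mu)(E)\le\int G\,d\mu\le4L^5A\lambda^{-p}\int h\,d\mu.\tag{8}$$

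Take $x,y,d,r$ as above with $4\tau d\le N$, and suppose that neither $(x,y)$ nor $(y,x)$ lies in $E$. Let $w\in\{x,y\}$. Since $d<r$, we have $v(w,r)>G(w)$. Also $B(w,r)\subset B(x,8\tau d)$, so $v(w,r)\le L^kV(x,y)$. The contrapositive of (3) now gives
$$\langle h\rangle_{B(w,s)}\le\frac{\lambda^pL^k}{A}\sqrt{r/s}\;V(x,y)=\Big(\frac{\lambda}{128L^2C_2}\Big)^p\sqrt{r/s}\;V(x,y)$$
for all dyadic $s\le r$.

By (2) and $p\ge1$,
$$\sum_{s\le r}s\,(r/s)^{1/(2p)}\le\sum_{s\le r}\sqrt{rs}\le4r<16\tau d.$$
Inserting these two estimates in (7), we obtain
$$|f(x)-f(y)|\le\frac{4L^2C_2}{\tau}\cdot2\cdot16\tau d\cdot\frac{\lambda\,V(x,y)^{1/p}}{128L^2C_2}=\lambda\,d\,V(x,y)^{1/p}.$$
That is, $(x,y)\notin D_\lambda$.

The diagonal does not meet $D_\lambda$. Hence $D_\lambda\cap\{4\tau\rho\le N\}$ lies in the union of $E$ and its reflection in the diagonal. By (8),
$$\lambda^p(\mu\otimes\mu)\big(D_\lambda\cap\{4\tau\rho\le N\}\big)\le8L^5A\int h\,d\mu .$$
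Letting $N\to\infty$ proves the upper bound. $\blacksquare$

## 4. The lower bound

Fix $x$ with $a=\operatorname{Lip}f(x)>0$. By uniform convergence and the continuity of $\operatorname{Lip}f$, there is $r_0>0$ such that
$$\tfrac34ar<\omega(w,r)<2ar\qquad\text{for all }w\in B(x,r_0),\ 0<r\le r_0.\tag{9}$$
Put $m=(a/(8\lambda))^p$, and take $\lambda$ so large that $m<v(x,r_0)$. Since $v(x,r)\to\mu(\{x\})=0$ as $r\to0$, one of the radii $r=r_0/4,\ r_0/8,\dots$ satisfies
$$v(x,2r)\le m<v(x,4r).$$

By (9), there is $w\in B(x,r)$ with $|f(w)-f(x)|>\frac34ar$. Every $y\in B(w,r/4)$ satisfies $\rho(x,y)<2r$ and, by (9) again,
$$|f(y)-f(x)|>\tfrac34ar-\tfrac12ar=\lambda\cdot2r\cdot m^{1/p}\ge\lambda\,\rho(x,y)\,V(x,y)^{1/p}.$$
So $B(w,r/4)$ lies in the section of $D_\lambda$ at $x$. Since $B(x,4r)\subset B(w,8r)$,
$$\mu\{y:(x,y)\in D_\lambda\}\ge v(w,r/4)\ge L^{-5}v(x,4r)>L^{-5}m .$$

Therefore
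$$\liminf_{\lambda\to\infty}\lambda^p\mu\{y:(x,y)\in D_\lambda\}\ge8^{-p}L^{-5}(\operatorname{Lip}f(x))^p.$$
This is trivially true where $\operatorname{Lip}f(x)=0$. Integrating in $x$ and applying Fatou's lemma along any sequence $\lambda\to\infty$ gives
$$\liminf_{\lambda\to\infty}\lambda^p(\mu\otimes\mu)(D_\lambda)\ge8^{-p}L^{-5}\int_X(\operatorname{Lip}f)^p\,d\mu .$$
This completes the proof of the Theorem. $\blacksquare$

**Remark.** The constants do not depend on $q$ or $C_1$. The upper bound uses only that $f$ is continuous, integrable on balls, and satisfies (5) for some $0\le h\in L^1(\mu)$. In particular it holds for every Lipschitz function satisfying (1), and $\mu$ may have atoms. The lower bound uses neither the Poincaré inequality nor compact support. So the two more general one-sided theorems in [2, Section 2] are proved as well.
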